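\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\em #1}\par\nopagebreak\smallskip}

\title{A short proof of Erd\H{o}s--Ko--Rado for\\ random hypergraphs with $n=2k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each $k$-subset of a $(2k+1)$-set independently with probability $p$.
Hamm and Kahn proved that if $p$ exceeds a certain absolute constant less than 1, then,
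with probability tending to 1 as $k\to\infty$, every largest intersecting family of
surviving sets is a star. We give a short proof that uses no containers and no
enumeration of families. Its only outside ingredients are Hoeffding's inequality
and the eigenvalues of the Kneser graph.
\end{abstract}

\section{Introduction}\label{Intro}

Many theorems of extremal combinatorics remain true when the ambient structure is
replaced by a random part of itself; see for example \cite{CG,Schacht} for the
theorems of Tur\'an and Szemer\'edi. For the Erd\H{o}s--Ko--Rado Theorem \cite{EKR},
this line of work was begun by Balogh, Bohman and Mubayi \cite{BBM}.

Let $n>2k$, let $\K$ be the family of all $k$-subsets of $[n]=\{1,\ldots,n\}$, and
let $\K_x$ consist of those containing $x$. A family is {\em intersecting} if any two
of its members meet. The {\em stars} of $\h\sub\K$ are the families $\h\cap\K_x$, and
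$\h$ {\em satisfies EKR} if each of its largest intersecting subfamilies is a star.
The classical theorem is the case $\h=\K$. The question raised in \cite{BBM} is when
EKR holds for $\h_k(n,p)$, the random family that includes each member of $\K$
independently with probability $p$. For $k$ up to roughly $\sqrt n$ see
\cite{BBM,HK1}, and for approximate versions see \cite{GHO}.

This note is about the other extreme, $n=2k+1$. We give a new proof of the following
theorem, which Hamm and Kahn obtained in response to a question in \cite{BBM}.
Here ``w.h.p.'' means with probability tending to 1 as $k\to\infty$.

\begin{thm}[Hamm and Kahn \cite{HK2}]\label{MT}
For some absolute constant $\eps>0$, the family $\h_k(2k+1,p)$ satisfies EKR w.h.p.\
whenever $p=p(k)>1-\eps$.
\end{thm}

\noindent
Our proof gives $\eps=2^{-800}$, with failure probability $O(2^{-k})$ uniformly in $p$.
It does not approach the value $p=3/4$ that is suggested in \cite{HK2} as the true threshold.

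The proof in \cite{HK2} uses the Kruskal--Katona Theorem and a theorem of Frankl to
reduce Theorem~\ref{MT} to an expansion property of two adjacent levels of the Boolean
lattice. That property concerns too many families for a direct union bound, and most
of the work goes into approximating them by Sapozhenko's graph container method
\cite{Sap}. Balogh and Krueger \cite{BK} later proved an expansion theorem of this kind
for every fixed $p>3/4$, and with it a sharp random version of Sperner's Theorem.
Yang \cite{Yang} has recently extended their results. Both papers rely on a
strengthened container lemma. (For the different model in which one deletes edges of
the Kneser graph, see \cite{DT,DK,BKL}.)

In the present proof the only union bound is over individual $k$-sets. It yields two
local properties of the collection of missing sets (Lemma~\ref{Dlemma}), and the rest
is deterministic. Given a largest intersecting family, we add missing sets to it so as
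to get the largest possible {\em cut} in the Kneser graph. The enlarged family need
not be intersecting, but little of its boundary relative to a star lies at missing
sets. Four steps of a random walk then show that it is nearly as large as a full star,
with an error that is a small fraction of that boundary. A stability inequality
forces the boundary to be empty.

The stability inequality, Proposition~\ref{Stab}, is an explicit form of a case of the
removal lemma of Das and Tran \cite{DT}; a related estimate appears in \cite{DK}.
Das and Tran combine Lov\'asz's eigenvalue computation \cite{Lovasz} with Filmus's
version of the Friedgut--Kalai--Naor Theorem \cite{Filmus}. We use the same eigenvalues,
but can replace the second ingredient by a one-line inequality.

\medskip
Section~\ref{Prelim} collects notation and background and proves the stability
inequality. Section~\ref{Setting} deduces Theorem~\ref{MT} from a statement about
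functions on $\K$, which is proved in Section~\ref{Main}.

\section{Preliminaries}\label{Prelim}

\noindent{\em Usage}\par\nopagebreak\smallskip

From now on $n=2k+1$ and $k\geq 8$. Put
\[
d=k+1,\qquad M=|\K_x|=\tbinom{2k}{k-1},\qquad
L=\tfrac12\tbinom{2k}{k}=\tbinom{2k-1}{k},
\]
so that $dM=2kL$ and $d|\K|=2nL$. The letters $x,y,z$ denote elements of $[n]$, and
$u,v,w$ denote members of $\K$. Real functions on $\K$ are regarded as column vectors,
with $\ip fg=\sum_vf(v)g(v)$ and $\|f\|_1=\sum_v|f(v)|$. We write $\one_\G$ for the
indicator of $\G$, $\one$ for $\one_\K$, and $t^+$ for $\max\{t,0\}$.

\head{Large deviations}

We need the following case of Hoeffding's inequality \cite[Theorem 2]{Hoeffding}.

\begin{thm}\label{Hoeff}
If $Z_1,\ldots,Z_m$ are independent random variables with values in $[0,1]$, the reals
$r_1,\ldots,r_m$ are not all zero, and $\lambda>0$, then
\[
\mathbb{P}\Big(\Big|\sum_i r_i(Z_i-\mathbb{E}Z_i)\Big|>\lambda\Big)
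\leq 2\exp\Big[-2\lambda^2\big/\sum_i r_i^2\Big].
\]
\end{thm}

\head{The Kneser graph}

All graph terminology refers to the Kneser graph on $\K$, in which $u\sim v$ when
$u\cap v=\emptyset$. It is $d$-regular. We write $N(u)$ for the neighborhood of $u$,
$e(\G)$ for the number of edges with both ends in $\G$, and $\sum_{uv}$ for a sum over
all edges, each taken once.

The {\em label} of an edge $uv$ is the unique element of $[n]\sm(u\cup v)$. The edges
labeled $y$, or {\em $y$-edges}, form a perfect matching of $\K\sm\K_y$, so there are
$L$ of them. Every other edge has exactly one end in $\K_y$.

Let $P$ be the symmetric matrix of simple random walk, that is,
$Pf(u)=d^{-1}\sum_{v\sim u}f(v)$. For its spectrum see \cite{Lovasz} or
\cite[Section 9.4]{GR}.

\begin{thm}\label{Spec}
The eigenvalues of the adjacency matrix $dP$ are $(-1)^i(d-i)$ for $0\leq i\leq k$, with
multiplicities $\binom ni-\binom n{i-1}$ (where $\binom n{-1}=0$).
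\end{thm}

We will also use the fact that four steps of the walk are well spread out.

\begin{prop}\label{Walk}
For each $u\in\K$ we have $\sum_vP^4(u,v)^2\leq 105\,d^{-4}$.
\end{prop}

\begin{proof}
The sum equals $P^8(u,u)$, which is $d^{-8}$ times the number of closed walks of length 8
from $u$. A step along a $y$-edge changes the membership of every element except $y$.
So in a closed walk of length 8 each label is used an even number of times, and the
steps can be split into four pairs with equal labels. There are $7\cdot5\cdot3=105$
pairings. Given the pairing, there are $d$ choices for the earlier step of each pair
and at most one for the later step.
\end{proof}

\head{Stability and degree}

The next statement says that a family spanning few edges, and not much smaller than a
full star, lies mostly in the star of its most popular element.

\begin{prop}\label{Stab}
If $\G\sub\K$ and $x$ maximizes $|\G\cap\K_x|$, then
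\[
|\G\sm\K_x|\leq 3e(\G)+\tfrac32\,d\,(M-|\G|)^+.
\]
\end{prop}

\begin{proof}
Let $\chi_y$ be the indicator of $\K\sm\K_y$, and consider the symmetric matrices
\[
Q=d(I+P)\qquad\text{and}\qquad R=L^{-1}\sum_y\chi_y\chi_y^{\mathsf T}.
\]
We have $\sum_y\chi_y=d\one$, while $\ip{\chi_y}{\chi_z}$ is $2L$ if $y=z$ and $L$
otherwise. Hence the $\chi_y$ span an $n$-dimensional space $U$, and
$R\chi_y=\chi_y+d\one$. Also $Q\chi_y=\chi_y+d\one$, since a set containing $y$ has $d$
neighbors avoiding $y$ and any other set has one. So both matrices have eigenvalue
$2d$ on $\one$ and eigenvalue 1 on the $(n-1)$-dimensional span of the differences
$\chi_y-\chi_z$. This accounts for $i=0,1$ in Theorem~\ref{Spec}. Thus on $U^\perp$,
where $R$ vanishes, all eigenvalues of $Q$ are at least 3.

It follows that $Q+2R-3I$ is positive semidefinite, with eigenvalue $6d-3=3n$ on $\one$.
So every $g:\K\to\mathbb{R}$ satisfies
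\begin{equation}\label{form}
\sum_{uv}(g(u)+g(v))^2+\frac2L\sum_y\ip g{\chi_y}^2
\geq 3\ip gg+\frac{3n}{|\K|}\ip g\one^2.
\end{equation}

Let $\alpha_y$ and $\beta_y$ be the fractions of the $y$-edges having, respectively, no
end and both ends in $\G$. Set
\[
c_y=\alpha_y-\beta_y=1-\frac{|\G\sm\K_y|}{L},\qquad
\beta=\sum_y\beta_y=\frac{e(\G)}L,\qquad t=\frac{d(M-|\G|)}L,
\]
and note that $s:=\sum_yc_y=n-d|\G|/L=1+t$. Our goal is
\begin{equation}\label{goal}
1-c_x\leq 3\beta+\tfrac32t^+.
\end{equation}

Take $g=\one-2\cdot\one_\G$. The first sum in \eqref{form} is then
$4L\sum_y(\alpha_y+\beta_y)=4L(s+2\beta)$, and we have $\ip g{\chi_y}=2Lc_y$,
$\ip g\one=2Ls/d$ and $\ip gg=|\K|=2nL/d$. Dividing \eqref{form} by $4L$ and using
$s^2\geq1+2t$ gives
\begin{equation}\label{lower}
s+2\beta+2\sum_yc_y^2\geq\frac{3(n+s^2)}{2d}\geq 3+\frac{3t}d.
\end{equation}
On the other hand, $0\leq c_x-c_y\leq2$ and $c_y\geq-\beta_y$ for every $y$, so
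\begin{equation}\label{upper}
\sum_yc_y^2=c_xs-\sum_y(c_x-c_y)c_y\leq c_xs+2\beta.
\end{equation}
(This imitates the familiar bound on the first-level Fourier weight of a monotone Boolean
function by the product of its largest and total influences.) Substituting
\eqref{upper} and $s=1+t$ in \eqref{lower}, we get
\[
2(1-c_x)\leq 6\beta+t\,(1+2c_x-3/d).
\]
If $c_x\geq-1/3$, then the coefficient of $t$ lies in $[0,3]$, since $d\geq9$, and
\eqref{goal} follows. Otherwise $\beta_y\geq-c_y>1/3$ for all $y$, and \eqref{goal}
holds because $3\beta>n>2\geq1-c_x$.
\end{proof}

\section{Setting up}\label{Setting}

Fix $\eta=1/200$ and $\eps=16^{-1/\eta}=2^{-800}$, and suppose $q:=1-p<\eps$. Let
$\XX=\h_k(n,p)$, and let $\DD=\K\sm\XX$ be the collection of missing sets.

For $f:\K\to\mathbb{R}$ and $w\in\K$ define
\[
b_f(w)=\sum_{u\sim w}|f(u)+f(w)|,\qquad
b(f)=\sum_{uv}|f(u)+f(v)|=\frac12\sum_wb_f(w).
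\]
We think of $b(f)$ as the size of the boundary of $f$. It involves sums rather than
differences because the Kneser graph is nearly bipartite, with a star as one side.
Call $f$ {\em tame} if each $w\in\DD$ has at least $d/3$ neighbors $u$ with
$f(u)+f(w)=0$. The following lemma contains everything we need to know about $\XX$.

\begin{lemma}\label{ML}
With probability $1-O(2^{-k})$, every tame $f$ satisfies
\begin{equation}\label{MLa}
\sum_{w\in\DD}b_f(w)\leq 12\eta\, b(f)
\end{equation}
and
\begin{equation}\label{MLb}
d\,\Big|\sum_{v\in\XX}f(v)-p\sum_{v\in\K}f(v)\Big|\leq 20\eta\, b(f)+\eta\|f\|_1.
\end{equation}
\end{lemma}

\noindent
We postpone the proof to Section~\ref{Main} and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{MT}]
Assume the conclusion of Lemma~\ref{ML}, and let $\F$ be any largest intersecting
subfamily of $\XX$. Among all $\G\sub\K$ with $\G\cap\XX=\F$, choose one maximizing
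the number of {\em cut} edges, meaning edges with exactly one end in $\G$. Each
$w\in\DD$ lies in at least $d/2$ cut edges, since otherwise moving $w$ into or out of
$\G$ would increase their number.

Let $x$ maximize $|\G\cap\K_x|$, and put $f=\one_{\K_x}-\one_\G$. For an edge $uv$ with
$j$ ends in $\G$,
\begin{equation}\label{edge}
f(u)+f(v)=\begin{cases}-j&\text{if $uv$ is an $x$-edge,}\\ 1-j&\text{otherwise.}\end{cases}
\end{equation}
This vanishes on every cut edge not labeled $x$, hence on at least $d/2-1\geq d/3$ of the
edges at each $w\in\DD$. So $f$ is tame.

Write $b=b(f)$, $a=|\G\sm\K_x|$ and
\[
T=d(M-|\G|)=d\sum_vf(v)=\sum_{uv}(f(u)+f(v)).
\]
By \eqref{edge}, the $x$-edges contribute nonpositive terms totaling $-a$ to the last
sum. Each other negative term equals $-1$ and comes from an edge inside $\G$. Therefore
\begin{equation}\label{bbound}
a\leq b\leq T+2a+2e(\G).
\end{equation}
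Since $T\leq b$, we also have $\|f\|_1=T/d+2a\leq3b$.

We now bound $e(\G)$, $T$ and $a$ by small multiples of $b$. As $\F$ is intersecting,
every edge inside $\G$ has an end $w\in\DD$, and by \eqref{edge} it contributes at least 1
to $b_f(w)$. So \eqref{MLa} gives
\[
e(\G)\leq12\eta b.
\]
As $\F$ is largest, $\sum_{v\in\XX}f(v)=|\XX\cap\K_x|-|\F|\leq0$. So \eqref{MLb} gives
$pT\leq23\eta b$, whence
\[
T\leq24\eta b.
\]
Proposition~\ref{Stab} then gives
\[
a\leq3e(\G)+\tfrac32T^+\leq72\eta b.
\]
Inserting these in \eqref{bbound} yields $b\leq192\eta b$. Since $192\eta<1$, we have
$b=0$, and so $a=0$. Thus $\F\sub\XX\cap\K_x$, and equality holds because $\F$ is largest.
\end{proof}

\section{Main point}\label{Main}

It remains to prove Lemma~\ref{ML}. Let
\[
\xi=\one_\DD-q\one=p\one-\one_\XX,
\]
so that the left side of \eqref{MLb} is $d|\ip f\xi|$. The plan is to replace $\xi$ in
turn by $-P\xi$, $P^2\xi$, $-P^3\xi$ and $P^4\xi$, the last of which is negligible.
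Each replacement costs a weighted sum of the $b_f(w)$. The weights are all small except
at the vertices of $\DD$ in the first replacement, and those are handled by \eqref{MLa}.

The next lemma is the only place where randomness is used.

\begin{lemma}\label{Dlemma}
With probability $1-O(2^{-k})$, every $u\in\K$ satisfies

\smallskip\noindent
{\rm (D1)} $|N(u)\cap\DD|\leq\eta d$, and

\smallskip\noindent
{\rm (D2)} $|P^4\xi(u)|\leq\eta/d$.
\end{lemma}

\begin{proof}
For a given $u$, (D1) fails with probability at most $2^dq^{\eta d}\leq8^{-d}$. Since
$P^4\xi(u)=\sum_vP^4(u,v)(\one_\DD(v)-q)$, Theorem~\ref{Hoeff} and
Proposition~\ref{Walk} show that (D2) fails with probability at most
$2\exp[-2\eta^2d^2/105]$. Now sum over the fewer than $4^d$ choices of $u$.
\end{proof}

For the rest of the section we assume (D1) and (D2) for all $u$, and fix a tame $f$.

\begin{proof}[Proof of \eqref{MLa}]
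We use a path comparison of the kind familiar from Markov chains (as in \cite{DSC}).
For $S\sub\K$ let
\[
V(S)=\sum_{\{u,v\}\sub S}|f(u)-f(v)|,
\]
the sum being over unordered pairs. Then
\begin{equation}\label{Vb}
\begin{aligned}
V(N(w))&\leq d\,b_f(w)&&\text{for all $w\in\K$,}\\
V(N(w))&\geq (d/3)\,b_f(w)&&\text{for all $w\in\DD$.}
\end{aligned}
\end{equation}
The first bound follows from $|f(u)-f(v)|\leq|f(u)+f(w)|+|f(v)+f(w)|$. The second follows
from tameness, on keeping only the pairs with $f(u)=-f(w)\neq f(v)$.

We claim that
\begin{equation}\label{compare}
\sum_{w\in\DD}V(N(w))\leq2\eta\sum_{w\in\K}V(N(w)).
\end{equation}
With \eqref{Vb} this gives $(d/3)\sum_{w\in\DD}b_f(w)\leq4\eta d\,b(f)$, which is
\eqref{MLa}.

To prove \eqref{compare}, note that distinct $u,v\in\K$ have a common neighbor exactly
when $|u\cap v|=k-1$, and that this neighbor can only be $[n]\sm(u\cup v)$. Call such a
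pair {\em bad} if its common neighbor is in $\DD$. The two sums in \eqref{compare} add up
$|f(u)-f(v)|$ over the bad pairs and over all such pairs, respectively. We group the pairs
according to their intersection.

Fix a $(k-1)$-set $C$, and let $S$ consist of the $d+1$ members of $\K$ containing $C$.
The pairs with intersection $C$ are just the pairs from $S$. For fixed $u\in S$, the
sets $[n]\sm(u\cup v)$ with $v\in S\sm\{u\}$ are distinct neighbors of $u$. So by (D1),
$u$ is in at most $\eta d$ bad pairs from $S$. Summing the inequality
\[
|f(u)-f(v)|\leq|f(u)-f(u')|+|f(v)-f(u')|
\]
over all bad $\{u,v\}\sub S$ and all $u'\in S$ therefore gives
\[
(d+1)\sum_{\text{bad }\{u,v\}\sub S}|f(u)-f(v)|
\leq\eta d\sum_{u\in S}\sum_{u'\in S}|f(u)-f(u')|=2\eta d\,V(S).
\]
Dividing by $d+1$ and summing over $C$ proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of \eqref{MLb}]
Let $h=\xi-P\xi+P^2\xi-P^3\xi$, so that $\xi=(I+P)h+P^4\xi$. As $P$ is symmetric,
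\begin{equation}\label{parts}
\ip f\xi=\ip{(I+P)f}{h}+\ip f{P^4\xi}.
\end{equation}
By (D1) and $q\leq\eta$, we have $|P\xi|\leq\eta$ everywhere. Since $P$ averages, the same
bound holds for $P^2\xi$ and $P^3\xi$. Also $|\xi|\leq\one_\DD+\eta$, so
$|h|\leq\one_\DD+4\eta$. Finally, for every $w$,
\[
d\,|(I+P)f(w)|=\Big|\sum_{u\sim w}(f(u)+f(w))\Big|\leq b_f(w).
\]
Using these bounds and (D2) in \eqref{parts}, and then \eqref{MLa}, we obtain
\[
d\,|\ip f\xi|\leq\sum_{w\in\DD}b_f(w)+4\eta\sum_{w\in\K}b_f(w)+\eta\|f\|_1
\leq20\eta\,b(f)+\eta\|f\|_1.
\]
This completes the proofs of Lemma~\ref{ML} and Theorem~\ref{MT}.
\end{proof}

\end{document}
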